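\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spherical integrals and crystallization at every temperature]{Spherical Integrals up to a Factor of $N!$ and Crystallization at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for all $\beta>0$, all $N$, and all $a,z\in\R^N$, the multivariate Bessel function (for $\beta=1,2,4$, the Harish-Chandra--Itzykson--Zuber integral) satisfies
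\[
\tfrac1{N!}\,e^{\beta S(a,z)/2}\le B_{\beta a/2}(z;\beta)\le e^{\beta S(a,z)/2},
\]
where $S$ does not depend on $\beta$. We also find the best constants for each $N$ and $\beta$. The exponent $S$ is the zero-temperature free energy of the perturbed $\beta$-corners process of Petrov and Xu. We express it through the top eigenvalue of the random transposition walk in a potential.

This representation gives the deformed lattice of that process explicitly: its levels are spectra of Calogero--Moser matrices built from a Perron--Frobenius vector. It also gives a variational formula for the large $N$ limit of spherical integrals, in terms of couplings of the two spectra, valid whenever $\beta N/\log N\to\infty$. In the same range, which includes every fixed $\beta$, we show that the process with an arbitrary bounded top row and a separated full-rank perturbation concentrates on the deformed lattice as $N\to\infty$.
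\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The perturbed $\beta$-corners process of Petrov and Xu \cite{PX} is a random interlacing array $y^1\prec\dots\prec y^N$. Once the top row $y^N=z$ is fixed, its partition function is a multivariate Bessel function. For $\beta=2$ this function is the Harish-Chandra--Itzykson--Zuber (HCIZ) integral
\[
\int_{U(N)}e^{\tr(AUZU^*)}\,dU,\qquad A=\operatorname{diag}(a),\quad Z=\operatorname{diag}(z),
\]
and the array lists the eigenvalues of the corners of $UZU^*$ under the tilted Haar measure.

Extending the work of Gorin and Marcus \cite{GM}, Petrov and Xu keep $N$ fixed, take the perturbation $\frac\beta2a$, and let $\beta\to\infty$. The array then freezes on a \emph{deformed lattice}, defined by coupled equations which they solve in the case of one spike in the last coordinate. They leave the limit $N\to\infty$ aside. Multilevel limits of spiked corners processes have since been studied by Landon and Stojimirovic \cite{LS}. Here we consider perturbations of full rank. These change the law of the array by a factor exponential in $N^2$, so the first task is to control the Bessel function itself.

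\medskip

The large $N$ behavior of the HCIZ integral was predicted by Matytsin \cite{Mat} in terms of the complex Burgers equation. Guionnet and Zeitouni \cite{GZ} proved the existence of the limit for $\beta=1,2$, and Guionnet \cite{Gui} justified Matytsin's description. Huang and McSwiggen \cite{HM} treated non-classical $\beta$ and other root systems. These works rely on large deviations for Dyson Brownian motion, and they determine the logarithm of the integral up to an unspecified error $o(N^2)$. Power series methods give more for small $a$ and $z$ \cite{CGM,GGN}, and were used by Zuber \cite{Zub} to compare $\beta=1$ with $\beta=2$. At fixed $N$, Graczyk and Sawyer \cite{GS} found the order of magnitude of the Bessel function, up to constants depending on $N$ and $\beta$.

\subsection{Main results}

Write $\theta=\beta/2$ and $\B_\theta(a,z)=B_{\theta a}(z;\beta)$. Let $\lambda(a,z)$ be the largest eigenvalue of the operator
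\begin{equation}\label{eq:H}
(H(a,z)f)(\sigma)=\Bigl(\sum_{j=1}^Na_jz_{\sigma(j)}\Bigr)f(\sigma)+\sum_{\tau}\bigl(f(\sigma\tau)-f(\sigma)\bigr)
\end{equation}
on functions of a permutation $\sigma\in\mathfrak S_N$, where $\tau$ runs over all transpositions. Put
\begin{equation}\label{eq:S}
S(a,z)\coloneqq\int_0^1\lambda(ta,z)\,\frac{dt}t .
\end{equation}

First, we prove (Theorem~\ref{thm:main}) that for all $\theta>0$ and all real $a,z$,
\begin{equation}\label{eq:intro}
\frac1{N!}\le\frac{\B_\theta(a,z)}{e^{\theta S(a,z)}}\le1 ,
\end{equation}
and we determine the optimal lower constant for each $N$ and $\theta$. The same $S$ is the value of the concave maximization problem that defines the deformed lattice (Proposition~\ref{prop:var}). Thus $\log\B_\theta$, whose natural size is $\theta N^2$, agrees with its zero-temperature approximation up to $N\log N$, with no assumption on the spectra. In particular, the orthogonal and unitary integrals determine each other:
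\[
\frac1{(N!)^{2}}\le\Bigl(\int_{O(N)}e^{\frac12\tr(AOZO^{\mathsf T})}dO\Bigr)^{2}\Big/\int_{U(N)}e^{\tr(AUZU^*)}dU\le N!\,.
\]

\medskip

Second, we solve the equations of the deformed lattice for every perturbation with distinct entries (Theorem~\ref{thm:lattice}). Each level is the spectrum of a matrix written down from the top eigenvector of \eqref{eq:H}.

\medskip

Third, we let $N\to\infty$ in two settings. Both allow any $\theta=\theta_N$ with $\theta N/\log N\to\infty$.
\begin{itemize}
\item \emph{Spherical integrals} (Theorem~\ref{thm:limit}). If the empirical measures of bounded tuples $a,z$ converge, with limiting quantile functions $\mathsf A,\mathsf Z$ on $[0,1]$, then
\[
\frac{\log\B_\theta(Na,z)}{\theta N^2}\longrightarrow\int_0^1\sup_{b}\Bigl\{t\iint \mathsf A(u)\mathsf Z(v)\,b(u,v)^2\,du\,dv-\frac{1-\tr(bb^{\mathsf T})^2}2\Bigr\}\frac{dt}t .
\]
Here $b\ge0$ ranges over kernels on $[0,1]^2$ such that $b^2$ has uniform marginals. The existence of the limit is known in the cases cited above. To our knowledge the formula is new also for $\beta=2$.
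\item \emph{Crystallization} (Theorem~\ref{thm:cryst}). Suppose that $z$ is bounded and the entries of $a$, in any order, are uniformly separated; an example is $a_j=Nf(j/N)$ with $f'\ge c>0$. Then all levels of the perturbed $\beta$-corners process are macroscopically close to those of the deformed lattice, with high probability.
\end{itemize}

The two sides of \eqref{eq:intro} have different proofs. The upper bound comes from a linear differential equation along rays, whose matrix is the symmetric operator \eqref{eq:H}. The lower bound comes from convexity, which makes $e^{\theta S}$ a subsolution of the Dunkl heat equation. The equation along rays is standard, see \cite{Opd,RdJ}, and its relation to the Gaudin and Calogero--Moser systems is discussed in Remark~\ref{rmk:bethe}. Convexity of $S$ is used throughout, and Section~\ref{sec:cryst} also uses a complementary concavity that follows from a lemma of \cite{PX}.

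\subsection{Further directions}

We do not prove a central limit theorem as $N\to\infty$. Our method would need \eqref{eq:intro} with a much smaller error, and we expect this to depend on the spectral gap of \eqref{eq:H}. The separation hypothesis in Theorem~\ref{thm:cryst} is probably unnecessary, but our proof uses it. The range $\theta N/\log N\to\infty$ stops a logarithm short of the high-temperature regime of \cite{BCG}, in which $\theta N$ stays bounded.

\subsection{Notation}

We write $V(w)=\prod_{i<j}|w_i-w_j|$ and $\sigma z=(z_{\sigma(1)},\dots,z_{\sigma(N)})$. The first $n$ entries of $a$ form the tuple $a^{(n)}$, and $\one$ is the vector of ones. The operator $s_{jl}$ exchanges the $j$-th and $l$-th variables. For an array $Y=(y^1,\dots,y^{N-1})$ with top row $y^N=z$, the trace increments are
\[
d_j(Y)=\sum_iy^j_i-\sum_iy^{j-1}_i,\qquad j=1,\dots,N.
\]
By interlacing they lie in $[\min z,\max z]$. Our $a$ is the rescaled parameter denoted $\mathsf a$ in \cite{PX}. The symbols $\B_\theta$ and $S$ are used for tuples of any length.

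\subsection{Outline}

Section~\ref{sec:ground} proves the upper bound and identifies $S$. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:lattice} computes the deformed lattice. Sections~\ref{sec:limit} and~\ref{sec:cryst} treat the limit $N\to\infty$.

\section{Bessel functions and the transposition walk}\label{sec:ground}

\subsection{Setup}

We use three standard descriptions of the Bessel function.

\emph{The Dunkl kernel} \cite{Opd,Ros03}. Let $\mathcal D_j=\partial_{x_j}+\theta\sum_{l\ne j}(1-s_{jl})/(x_j-x_l)$. There is an entire function $E(x,z)$ with $E(0,z)=1$ and $\mathcal D_jE=z_jE$. It is positive for real arguments, and it satisfies $E(x,z)=E(z,x)=E(\sigma x,\sigma z)$ and $E(tx,z)=E(x,tz)$. The Bessel function is
\[
B_x(z;\beta)=\frac1{N!}\sum_\sigma E(x,\sigma z).
\]
Hence $\B_\theta(a,z)$ is symmetric in $a$, symmetric in $z$, and equal to $\B_\theta(z,a)$.

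\emph{The corners integral} \cite{GK}, \cite[Remark~3.3]{PX}. For $z_1>\dots>z_N$ put
\[
\Phi(Y,z)=\sum_{k=1}^{N-1}\log\frac{V(y^k)V(y^{k+1})}{\prod_{p,q}|y^k_p-y^{k+1}_q|}.
\]
Then, integrating over the open polytope of arrays with top row $z$,
\begin{equation}\label{eq:GT}
\B_\theta(a,z)=\prod_{j=1}^N\frac{\Gamma(j\theta)}{\Gamma(\theta)^j}\cdot V(z)^{-\theta}\int e^{\theta\langle a,d(Y)\rangle-(\theta-1)\Phi(Y,z)}\,dY .
\end{equation}
The normalized integrand is the law $\P$ of the perturbed $\beta$-corners process with top row $z$ and perturbation $\theta a$. Let $\E$ be its expectation, and $\E^0$ the expectation for $a=0$. Integrating out the levels below $n$ gives
\begin{equation}\label{eq:branch}
\B_\theta(a,z)=\E^0\Bigl[\B_\theta(a^{(n)},y^n)\exp\Bigl(\theta\sum_{j>n}a_jd_j\Bigr)\Bigr].
\end{equation}
The function $\langle a,d(Y)\rangle-\Phi(Y,z)$ has a unique maximizer $\bar Y=\{\bar y^n_i\}$, the \emph{deformed lattice}. As $\theta\to\infty$, the array converges to $\bar Y$ in probability under $\P$ \cite[Proposition~5.6 and Theorem~5.8]{PX}.

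\emph{The heat kernel} \cite{Ros98}. On symmetric functions $\sum_j\mathcal D_j^2$ acts as
\[
L_\theta=\Delta+2\theta\sum_{j<l}\frac{\partial_j-\partial_l}{z_j-z_l},
\]
so $L_\theta\B_\theta(a,\cdot)=\theta^2|a|^2\B_\theta(a,\cdot)$. The semigroup $P_t$ generated by $\frac12L_\theta$ has, on the chamber $y_1>\dots>y_N$, the density
\begin{equation}\label{eq:heat}
p_t(z,y)=\frac{e^{-(|z|^2+|y|^2)/2t}\,B_{z}(y/t;\beta)\,V(y)^{2\theta}}{(2\pi t)^{N/2}\,t^{\theta N(N-1)/2}}\prod_{j=1}^N\frac{\Gamma(\theta)}{\Gamma(j\theta)} .
\end{equation}

\subsection{The ground state}

Equip functions on $\mathfrak S_N$ with the inner product of the uniform probability measure. The operator \eqref{eq:H} is symmetric and irreducible, and its off-diagonal entries are nonnegative. By the Perron--Frobenius theorem $\lambda(a,z)$ is a simple eigenvalue, with a positive unit eigenvector $\varphi_{a,z}$. Both are real-analytic in $(a,z)$. At $a=0$ we have $\lambda=0$ and $\varphi=\one$.

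\begin{lemma}\label{lem:S}
The function $S(a,z)$ is real-analytic, symmetric in $a$, symmetric in $z$, and equal to $S(z,a)$. It is convex in $a$, and $\partial_{a_j}S\in[\min z,\max z]$.
\end{lemma}

\begin{proof}
Analyticity holds because $\lambda(ta,z)$ is analytic and vanishes at $t=0$. The sum of all transpositions is central, so the second term of \eqref{eq:H} commutes with left and right translations and with $\sigma\mapsto\sigma^{-1}$. This gives the symmetries. As a maximum of Rayleigh quotients, $\lambda$ is convex in $a$. Finally, $\partial_{a_j}\lambda=\langle\varphi,z_{\sigma(j)}\varphi\rangle$ is an average of entries of $z$.
\end{proof}

\begin{proposition}\label{prop:upper}
For all real $a,z$ and all $\theta>0$ we have $\B_\theta(a,z)\le e^{\theta S(a,z)}$. Moreover, $\theta^{-1}\log\B_\theta(a,z)\to S(a,z)$ as $\theta\to\infty$.
\end{proposition}

\begin{proof}
Put $e_t(\sigma)=E(t\theta a,\sigma z)$, so that $e_0=\one$ and $\B_\theta(a,z)=\langle\one,e_1\rangle$. We have
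\[
\sum_jx_j\mathcal D_j=\sum_jx_j\partial_{x_j}+\theta\sum_{j<l}(1-s_{jl}).
\]
Applying this to $E(x,\sigma z)$ at $x=t\theta a$ gives
\begin{equation}\label{eq:ode}
t\,\partial_te_t=\theta H(ta,z)\,e_t .
\end{equation}
With $u_t=e_t/\|e_t\|$ it follows that
\begin{equation}\label{eq:norm}
\log\|e_1\|=\theta\int_0^1\langle u_t,H(ta,z)u_t\rangle\frac{dt}t\le\theta S(a,z).
\end{equation}
Since $\langle\one,e_1\rangle\le\|e_1\|$, the first claim follows.

Let $\varphi_t=\varphi_{ta,z}$. There is a constant $C$, independent of $\theta$, such that $|\partial_t\varphi_t|\le C\varphi_t$ entrywise for $t\in[0,1]$. Since $e_t>0$, equation \eqref{eq:ode} gives
\[
\partial_t\log\langle\varphi_t,e_t\rangle\ge\theta\lambda(ta,z)/t-C .
\]
Therefore
\begin{equation}\label{eq:adiab}
\langle\varphi_1,e_1\rangle\ge e^{\theta S(a,z)-C}.
\end{equation}
As $\langle\one,e_1\rangle\ge\langle\varphi_1,e_1\rangle/\max\varphi_1$, the second claim follows.
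\end{proof}

\subsection{Matching with the corners process}

For strictly decreasing $a$ and $z$ put
\[
S_\infty(a,z)\coloneqq\langle a,z\rangle-\log V(a)-\log V(z)+C_N,\qquad C_N=\sum_{j=1}^N(j\log j-j+1).
\]

\begin{proposition}\label{prop:var}
For $z_1>\dots>z_N$ and any $a\in\R^N$,
\begin{equation}\label{eq:var}
S(a,z)=\sum_{j=1}^Nj\log j-\log V(z)+\max_Y\bigl\{\langle a,d(Y)\rangle-\Phi(Y,z)\bigr\}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] For strictly decreasing $a,z$ we have $S\le S_\infty$. For fixed $a$, the difference tends to $0$ as $\min_i(z_i-z_{i+1})\to\infty$.
\item[(ii)] For every $z\in\R^N$, the function $S(a,z)+\log V(a)$ is concave in $a$ on the chamber $a_1>\dots>a_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider consecutive levels $y\in\R^k$ and $w\in\R^{k+1}$, and let $g_p=w_p-y_p$. For $p<q\le k$,
\[
(y_p-w_q)(w_p-y_q)=(y_p-y_q)(w_p-w_q)-g_pg_q .
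\]
Consequently
\begin{equation}\label{eq:pair}
\frac{\prod_{p,q}|y_p-w_q|}{V(y)V(w)}=\prod_{p\le k}g_p\prod_{p<q\le k}\Bigl(1-\frac{g_pg_q}{(y_p-y_q)(w_p-w_q)}\Bigr)\prod_{p\le k}\Bigl(1-\frac{g_p}{w_p-w_{k+1}}\Bigr),
\end{equation}
and every factor in parentheses lies in $(0,1)$. In particular $e^{-\Phi}$ is bounded and continuous on the open polytope. So the $\theta$-th root of the integral in \eqref{eq:GT} tends to the supremum of $e^{\langle a,d\rangle-\Phi}$. Stirling's formula and Proposition~\ref{prop:upper} now give \eqref{eq:var}.

(i) Let $g^k_p=y^{k+1}_p-y^k_p$ for $1\le p\le k\le N-1$. Then $d_j=z_j-\sum_{k\ge j}g^k_j+\sum_{p<j}g^{j-1}_p$. By \eqref{eq:pair},
\begin{align*}
\langle a,d\rangle-\Phi&\le\langle a,z\rangle+\sum_{p\le k}\bigl(\log g^k_p-(a_p-a_{k+1})g^k_p\bigr)\\
&\le\langle a,z\rangle-\log V(a)-\tbinom N2 .
\end{align*}
This is $S\le S_\infty$. When the gaps of $z$ are large, the choice $g^k_p=1/(a_p-a_{k+1})$ defines an interlacing array. For it the second inequality is an equality, and the factors in parentheses in \eqref{eq:pair} tend to $1$.

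(ii) By \cite[Lemma~5.4]{PX}, the function $\sum_{i<j}(-1)^{i+j}\log(t_i-t_j)$ is convex on $\{t_1>\dots>t_m\}$. Each summand of $\Phi$ is this function of two merged levels, so $\Phi$ is jointly convex in $(Y,z)$. Partial maximization preserves concavity, and \eqref{eq:var} shows that $S(a,z)+\log V(z)$ is concave in $z$. It remains to use $S(a,z)=S(z,a)$.
\end{proof}

\section{The two-sided bound for general $\beta$}\label{sec:lower}

Let $\gamma(s)=\Gamma(s+1)(e/s)^s$. This function is increasing on $(0,\infty)$, because $\Gamma'(s+1)/\Gamma(s+1)>\log s$. Put
\begin{equation}\label{eq:c}
c_{N,\theta}\coloneqq\frac1{N!}\prod_{j=1}^N\frac{\gamma(j\theta)}{\gamma(\theta)}
=e^{-\theta C_N}\,\theta^{-\theta N(N-1)/2}\prod_{j=1}^N\frac{\Gamma(j\theta)}{\Gamma(\theta)} .
\end{equation}
Then $c_{N,\theta}\ge1/N!$. The constant tends to $1/N!$ as $\theta\to0$, and to $1/\sqrt{N!}$ as $\theta\to\infty$.

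\begin{theorem}[Two-sided bound]\label{thm:main}
For all $N\ge1$, $\theta>0$ and $a,z\in\R^N$,
\[
c_{N,\theta}\,e^{\theta S(a,z)}\le\B_\theta(a,z)\le e^{\theta S(a,z)} .
\]
Neither constant can be improved, for any $N$ and $\theta$.
\end{theorem}

The proof uses the following comparison.

\begin{lemma}\label{lem:sub}
Let $a$ be strictly decreasing. Then for all $t>0$,
\[
e^{\theta S(a,z)}\le e^{-t\theta^2|a|^2/2}\int p_t(z,y)\,e^{\theta S(a,y)}\,dy .
\]
\end{lemma}

\begin{proof}
Take $\theta'>\theta$ and let $f=\frac1{\theta'}\log\B_{\theta'}(a,\cdot)$. By \eqref{eq:GT} with the roles of $a$ and $z$ exchanged, $\theta'f$ is the logarithm of the Laplace transform of a bounded random vector. So $f$ is convex, its first and second derivatives are bounded, and $|f(y)|\le\max_j|a_j|\sum_i|y_i|$. The eigenvalue equation for $L_{\theta'}$ reads
\[
\frac{\Delta f}{\theta'}+|\nabla f|^2+2\sum_{j<l}\frac{\partial_jf-\partial_lf}{z_j-z_l}=|a|^2 .
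\]
Hence $F=e^{\theta f}$ satisfies
\[
L_\theta F=\Bigl(\theta^2|a|^2+\theta\Bigl(1-\frac\theta{\theta'}\Bigr)\Delta f\Bigr)F\ \ge\ \theta^2|a|^2F .
\]
The function $F$ is smooth and symmetric, and $F$, $\nabla F$, $L_\theta F$ grow at most exponentially. A radial cutoff and the Gaussian decay of \eqref{eq:heat} therefore give $\partial_tP_tF=\frac12P_tL_\theta F$. Thus $P_tF\ge e^{t\theta^2|a|^2/2}F$. Now let $\theta'\to\infty$, using Proposition~\ref{prop:upper} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}, and it is an equality at $z=0$. For the lower bound we may assume, by symmetry and continuity, that $a$ is strictly decreasing.

Substitute $y=t\theta a+\sqrt t\,\xi$ in \eqref{eq:heat}. The powers of $t$ cancel, and
\begin{multline*}
e^{-t\theta^2|a|^2/2}\int p_t(z,y)\,e^{\theta S_\infty(a,y)}dy\\
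=\frac{e^{-|z|^2/2t}}{c_{N,\theta}}\int\frac{e^{-|\xi|^2/2}}{(2\pi)^{N/2}}\,B_z\Bigl(\theta a+\frac\xi{\sqrt t};\beta\Bigr)\Bigl(\frac{V(\theta a+\xi/\sqrt t)}{V(\theta a)}\Bigr)^\theta d\xi ,
\end{multline*}
where $\xi$ is restricted so that $y$ lies in the chamber. The Bessel function grows at most exponentially in $\xi$. By dominated convergence the right-hand side tends to $\B_\theta(a,z)/c_{N,\theta}$ as $t\to\infty$. Lemma~\ref{lem:sub} and the inequality $S\le S_\infty$ give the lower bound.

For optimality, suppose that $\B_\theta(a,y)\ge c\,e^{\theta S(a,y)}$ for all $y$. Since $\B_\theta(a,\cdot)$ is an eigenfunction of $P_t$,
\[
1=e^{-t\theta^2|a|^2/2}\int p_t(0,y)\,\B_\theta(a,y)\,dy\ \ge\ c\,e^{-t\theta^2|a|^2/2}\int p_t(0,y)\,e^{\theta S(a,y)}dy .
\]
For each fixed $\xi$ the gaps of $y=t\theta a+\sqrt t\,\xi$ tend to infinity, so $S-S_\infty\to0$ by Proposition~\ref{prop:var}(i). The computation above and Fatou's lemma give $1\ge c/c_{N,\theta}$.
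\end{proof}

\begin{remark}
For $N=2$ and $a,z$ with zero sum, put $w=(a_1-a_2)(z_1-z_2)/2$. Then $\lambda=\sqrt{1+w^2}-1$ and
\[
S=\sqrt{1+w^2}-1-\log\frac{1+\sqrt{1+w^2}}2 .
\]
At $\theta=1$ the theorem says that $\frac e4e^S\le\frac{\sinh w}w\le e^S$. In general it plays the role for spherical integrals that Gurvits's capacity bound \cite{Gur} plays for the permanent: the quantity is pinned by the value of a convex program, up to a constant that is optimal.
\end{remark}

\section{The deformed lattice: explicit solution}\label{sec:lattice}

\begin{definition}
Let $a$ have distinct entries, and let $d$ be a vector of length at least $n$. The $n\times n$ matrix $M_n(d)$ has the entries
\[
M_n(d)_{jj}=d_j+\sum_{l\le n,\ l\ne j}\frac1{a_j-a_l},\qquad M_n(d)_{jl}=-\frac1{a_j-a_l}\quad(j\ne l).
\]
\end{definition}

\begin{theorem}[The deformed lattice]\label{thm:lattice}
Let $z_1>\dots>z_N$, let $a$ have distinct entries, and put $\bar d=d(\bar Y)$ and $\varphi=\varphi_{a,z}$. Then
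\begin{equation}\label{eq:dbar}
\bar d_j=\partial_{a_j}S(a,z)=\frac{\sum_\sigma z_{\sigma(j)}\,\varphi(\sigma)}{\sum_\sigma\varphi(\sigma)} .
\end{equation}
For each $n=1,\dots,N$, the level $\bar y^n$ is the spectrum of $M_n(\bar d)$.
\end{theorem}

\begin{proof}
The convex functions $\theta^{-1}\log\B_\theta(\cdot,z)$ converge to the smooth function $S(\cdot,z)$, so their gradients converge as well. By \eqref{eq:GT} these gradients equal $\E[d]$, which tends to $\bar d$. This is the first equality in \eqref{eq:dbar}.

On symmetric functions $\mathcal D_j$ is the partial derivative. In the notation of the proof of Proposition~\ref{prop:upper}, this gives
\begin{equation}\label{eq:grad}
\theta^{-1}(\partial_{a_j}\log\B_\theta)(ta,z)=\frac{\sum_\sigma z_{\sigma(j)}u_t(\sigma)}{\sum_\sigma u_t(\sigma)} .
\end{equation}
By \eqref{eq:norm} and \eqref{eq:adiab},
\[
\int_0^1\bigl(\lambda(ta,z)-\langle u_t,H(ta,z)u_t\rangle\bigr)\frac{dt}t\le\frac C\theta .
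\]
The spectral gap of $H(ta,z)$ is bounded below on $[0,1]$, and $u_t>0$. So along a sequence $\theta\to\infty$ we have $u_t\to\varphi_t$ for almost every $t$. Passing to the limit in \eqref{eq:grad} proves the second equality at $ta$ for almost every $t$, and then at $t=1$ by continuity.

Now fix $n$. For $j\le n$ let
\[
T_j=\theta^{-1}\partial_{a_j}+\sum_{l\le n,\ l\ne j}\frac{1-s_{jl}}{a_j-a_l}.
\]
These are the Dunkl operators in the $n$ variables $\theta a^{(n)}$. By \eqref{eq:branch},
\begin{equation}\label{eq:mom}
\sum_{j\le n}T_j^m\B_\theta=\B_\theta\cdot\E\Bigl[\sum_i(y^n_i)^m\Bigr].
\end{equation}
Put $G^m_j=T_j^m\B_\theta$. The symmetry of $\B_\theta$ gives $s_{jl}G^m_j=G^m_l$, and hence
\[
G^{m+1}_j=\theta^{-1}\partial_{a_j}G^m_j+\sum_{l\le n,\ l\ne j}\frac{G^m_j-G^m_l}{a_j-a_l}.
\]
Starting from $G^0_j=\E^0e^{\theta\langle a,d\rangle}$, induction on $m$ yields
\[
G^m=\E^0\bigl[e^{\theta\langle a,d\rangle}\bigl(M_n(d)^m\one+\theta^{-1}r_m\bigr)\bigr].
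\]
Here $r_m$ is a vector of polynomials in $d$ and $\theta^{-1}$, with coefficients that are smooth in $a$ away from the diagonals. Divide \eqref{eq:mom} by $\B_\theta$ and let $\theta\to\infty$. We get $\sum_i(\bar y^n_i)^m=\one^{\mathsf T}M^m\one$ with $M=M_n(\bar d)$.

Finally, $[\operatorname{diag}(a^{(n)}),M]=I-\one\one^{\mathsf T}$, and the trace of this commutator multiplied by $M^m$ vanishes. Thus $\one^{\mathsf T}M^m\one=\tr M^m$ for all $m$, which identifies the spectrum.
\end{proof}

Apply the theorem to the top row of an array of size $n$. By continuity and symmetry in that row,
\begin{equation}\label{eq:invert}
\sum_{i=1}^ny_i^m=\tr M_n\bigl(\nabla_aS(a^{(n)},y)\bigr)^m\qquad\text{for all }y\in\R^n,\ m\ge1 .
\end{equation}

\begin{remark}\label{rmk:bethe}
The equations of the deformed lattice are Bethe equations for a twisted Gaudin model, and $M_n$ is a Calogero--Moser Lax matrix. The correspondence between these two systems is known \cite{MTV,GZZ}, as is the appearance of Bethe vectors in semiclassical limits of Knizhnik--Zamolodchikov equations \cite{RV}. Menon \cite{Men} relates the Calogero--Moser system to Matytsin's limit. What Theorem~\ref{thm:lattice} adds is that the interlacing solution is the one carried by the Perron--Frobenius vector.
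\end{remark}

\section{Large $N$ asymptotics: spherical integrals}\label{sec:limit}

\begin{definition}
Let $\mathcal C$ be the set of measurable $b\ge0$ on $[0,1]^2$ such that $\int b(u,v)^2dv=1$ for almost every $u$ and $\int b(u,v)^2du=1$ for almost every $v$. Each $b\in\mathcal C$ is a Hilbert--Schmidt kernel of norm $1$, and
\[
\tr(bb^{\mathsf T})^2=\int b(u,v)\,b(u',v)\,b(u',v')\,b(u,v')\,du\,du'\,dv\,dv'\le1 .
\]
For bounded functions $\mathsf A,\mathsf Z$ on $[0,1]$ put
\[
\Lambda(\mathsf A,\mathsf Z)\coloneqq\sup_{b\in\mathcal C}\Bigl\{\iint \mathsf A(u)\mathsf Z(v)\,b(u,v)^2\,du\,dv-\frac{1-\tr(bb^{\mathsf T})^2}2\Bigr\}.
\]
\end{definition}

\begin{theorem}[Limit of spherical integrals]\label{thm:limit}
Let $a,z\in[-K,K]^N$ depend on $N$. Suppose that their empirical measures converge weakly to measures with quantile functions $\mathsf A$ and $\mathsf Z$. If $\theta=\theta_N$ satisfies $\theta N/\log N\to\infty$, then
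\[
\lim_{N\to\infty}\frac{\log\B_\theta(Na,z)}{\theta N^2}=\int_0^1\Lambda(t\mathsf A,\mathsf Z)\,\frac{dt}t .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} the quantity on the left differs from $S(Na,z)/N^2$ by at most $\log N/(\theta N)$. Also $|\lambda(tNa,z)|\le tK^2N^2$. By dominated convergence it suffices to prove that
\begin{equation}\label{eq:lamconv}
N^{-2}\lambda(Na,z)\to\Lambda(\mathsf A,\mathsf Z),
\end{equation}
since the same statement then applies to $ta$.

\medskip\noindent\textbf{Step 1.}
Sort $a$ and $z$, and view them as step functions on $[0,1]$. These converge in $L^1$ to $\mathsf A$ and $\mathsf Z$. On functions bounded by $K$, both $N^{-2}\lambda(Na,z)$ and $\Lambda$ are $K$-Lipschitz in each argument for the $L^1$ norm.

Fix $r$ and split $\{1,\dots,N\}$ into $r$ intervals $I_1,\dots,I_r$ whose sizes differ by at most one. Replacing $a$ and $z$ by their averages on these intervals costs $O(K^2/r)$ in both quantities. So it is enough to show that $N^{-2}\lambda(Na,z)-\Lambda(a,z)\to0$ uniformly when $a$ and $z$ take constant values $\hat a_i,\hat z_i\in[-K,K]$ on $I_i$.

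Let $\mathcal P$ be the set of nonnegative $r\times r$ matrices whose $i$-th row and $i$-th column sum to $|I_i|/N$. For $p\in\mathcal P$ put
\[
\mathcal E(p)=\sum_{i,k}\hat a_i\hat z_kp_{ik}+\frac12\sum_{i,i',k,k'}\Bigl(\sqrt{p_{ik}p_{i'k'}p_{ik'}p_{i'k}}-p_{ik}p_{i'k'}\Bigr).
\]
The terms with $i=i'$ or $k=k'$ vanish. Given $b\in\mathcal C$, let $p_{ik}$ be the integral of $b^2$ over the block $(i,k)$. The trace of a product of four blocks of $b$ is at most the product of their Hilbert--Schmidt norms, with equality when $b$ is constant on blocks. Hence $\Lambda(a,z)=\max_{\mathcal P}\mathcal E$.

\medskip\noindent\textbf{Step 2.}
The operator $H(Na,z)$ commutes with left and right translations by permutations that preserve the intervals. Its top eigenvector is therefore a function of the table $n_{ik}=\#\{j\in I_i:\sigma(j)\in I_k\}$.

A transposition changes the table only through a \emph{move}, indexed by an unordered pair of cells $(i,k),(i',k')$ with $i\ne i'$ and $k\ne k'$. The move lowers these two entries by one and raises $n_{ik'}$ and $n_{i'k}$ by one. It is realized by $n_{ik}n_{i'k'}$ transpositions. In the orthonormal basis of normalized indicators of tables, the entry of $H(Na,z)$ for this move is the geometric mean of the forward and backward rates,
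\[
\sqrt{n_{ik}n_{i'k'}(n_{ik'}+1)(n_{i'k}+1)} .
\]
The diagonal entry is $N\sum\hat a_i\hat z_kn_{ik}-\sum_{\rm moves}n_{ik}n_{i'k'}$. So the row indexed by $n$ has sum
\begin{equation}\label{eq:row}
N^2\bigl(\mathcal E(n/N)+O(r^4N^{-1/2})\bigr).
\end{equation}
The top eigenvalue of a matrix with nonnegative off-diagonal entries is at most its largest row sum. This proves the upper estimate.

\medskip\noindent\textbf{Step 3.}
Let $p^*$ maximize $\mathcal E$, and put $p_{ik}=(1-\varepsilon)p^*_{ik}+\varepsilon|I_i||I_k|/N^2$. A table is determined by its entries with $i,k<r$. Fix an integer $L$, and let $Q$ consist of the tables for which these entries lie in $\lfloor Np_{ik}\rfloor+\{0,\dots,L-1\}$. For large $N$ every such choice gives a nonnegative table, and $n/N=p+O(r^2L/N)$ on $Q$.

A move changes at most four of the free entries, each by one. So it leads out of $Q$ from at most a fraction $4/L$ of the tables in $Q$. Take the vector whose coordinates in the above basis form the indicator of $Q$. By \eqref{eq:row}, its Rayleigh quotient is at least
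\[
N^2\Bigl(\min_{n\in Q}\mathcal E(n/N)-O(r^4N^{-1/2})-O(r^4/L)\Bigr).
\]
The function $\mathcal E$ is uniformly continuous on matrices with entries in $[0,1]$. Letting $N\to\infty$, then $L\to\infty$ and $\varepsilon\to0$, proves the lower estimate and hence \eqref{eq:lamconv}.
\end{proof}

\begin{remark}
Let both limiting measures be uniform on $\{\pm1\}$. With $m=4p_{11}-1\in[-1,1]$ we find $\Lambda(t\mathsf A,\mathsf Z)=\max_m(tm-m^2/4)$. So the limit of $\log\B_\theta(sNa,z)/(\theta N^2)$ is $s^2/2$ for $0\le s\le\frac12$, and $s-\frac14\log(2s)-\frac38$ for $s\ge\frac12$. The formula thus passes through a third-order phase transition, which occurs when the optimal kernel $b$ acquires zeros.
\end{remark}

\section{Large $N$ asymptotics: crystallization at every temperature}\label{sec:cryst}

Throughout this section $K\ge1$ and
\begin{equation}\label{eq:hyp}
z\in[-K,K]^N,\qquad|a_j-a_l|\ge1/K\quad\text{for all }j\ne l .
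\end{equation}
The entries of $a$ may come in any order, and we need no upper bound on them.

\begin{theorem}[Crystallization as $N\to\infty$]\label{thm:cryst}
For every $K$ and $\varepsilon>0$ there are $c>0$ and $N_0$ with the following property. Let $N\ge N_0$ and $\theta>0$, let $z$ be strictly decreasing, and assume \eqref{eq:hyp}. Then the perturbed $\beta$-corners process with top row $z$ and perturbation $\theta a$ satisfies
\[
\P\Bigl(\max_{n\le N}\ \sum_{i=1}^n|y^n_i-\bar y^n_i|\ge\varepsilon N\Bigr)\le(N!)^3\,e^{-c\,\theta N^2}.
\]
In particular, this probability tends to zero if $\theta N/\log N\to\infty$.
\end{theorem}

We use ratios of Bessel functions as exponential moments, an idea that also underlies the large deviation results of \cite{BGH}. These moments control the gradient of $S$ at level $n$, and \eqref{eq:invert} then recovers the level from that gradient. Two lemmas are needed. Write
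\[
R(h)=S(a+h,z)-S(a,z)-\langle h,\nabla_aS(a,z)\rangle .
\]

\begin{lemma}\label{lem:rem}
Assume \eqref{eq:hyp} and $N^{-6}\le\eta\le1/(4K^2)$. If $\max_j|h_j|\le\eta N$, then $R(h)\le C\eta^{7/6}N^2$, where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $a$ is decreasing, and we drop $z$ from the notation. Let $\tilde a$ be the decreasing rearrangement of $a+h$, and let $\pi(j)$ be the position of $a_j+h_j$ in it. Then $\max_j|\tilde a_j-a_j|\le\eta N$. By \eqref{eq:hyp} we also have $|\pi(j)-j|\le2K\eta N$.

Put $v=\nabla S(a)$ and $\tilde v=\nabla S(\tilde a)$. Since $S$ is convex and symmetric, both are nonincreasing sequences. They take values in $[-K,K]$, and $\partial_jS(a+h)=\tilde v_{\pi(j)}$.

Let $\ell=\lceil\eta^{1/6}N\rceil$. For $\ell\le k\le N+1-\ell$ consider the tent $\psi_j=(1-|j-k|/\ell)_+$, whose entries sum to $\ell$, and put $g=\pm\ell\sqrt\eta\,\psi$. The numbers $\rho_{jl}=(g_j-g_l)/(a_j-a_l)$ satisfy $|\rho_{jl}|\le K\sqrt\eta\le\frac12$. By Proposition~\ref{prop:var}(ii),
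\[
R(g)\le\sum_{j<l}\bigl(\rho_{jl}-\log(1+\rho_{jl})\bigr)\le\sum_{j<l}\rho_{jl}^2\le K^2\eta N^2 .
\]
The function $S$ is convex and $K$-Lipschitz for the $\ell^1$ norm, so
\begin{align*}
\langle g,\tilde v\rangle\le S(\tilde a+g)-S(\tilde a)&\le S(a+g)-S(a)+2K\eta N^2\\
&\le\langle g,v\rangle+3K^2\eta N^2 .
\end{align*}
Using both signs of $g$, we see that the $\psi$-weighted averages of $v$ and $\tilde v$ differ by at most $\delta\coloneqq3K^2\eta^{1/6}$.

Let $L=2\ell+\lceil2K\eta N\rceil$. Monotonicity of $v$ and $\tilde v$ now gives
\[
v_{j+L}-\delta\le\tilde v_{\pi(j)}\le v_{j-L}+\delta,\qquad L<j\le N-L .
\]
Sum over $j$, bounding each of the remaining $2L$ terms by $2K$. We obtain
\[
\sum_j|\partial_jS(a+h)-v_j|\le N\delta+8KL\le C\eta^{1/6}N .
\]
By convexity $R(h)\le\langle h,\nabla S(a+h)-v\rangle$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:stable}
Assume \eqref{eq:hyp}. Let $n\le N$ and $d,d'\in[-K,K]^n$, with $\sum_j|d_j-d_j'|\le\delta N$. Then for each $m\ge1$,
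\[
|\tr M_n(d)^m-\tr M_n(d')^m|\le C\sqrt\delta\,N,
\]
where $C$ depends only on $K$ and $m$.
\end{lemma}

\begin{proof}
Write $M_n(0)=\Xi-W$, where $\Xi$ is diagonal and $W$ has entries $1/(a_j-a_l)$ off the diagonal. By the generalized Hilbert inequality \cite{MV}, the operator norm of $W$ is at most $\pi K$. Let $\|\cdot\|_p$ be the Schatten norm, with $p$ even. Then $\|W\|_p\le\pi KN^{1/p}$.

Identity \eqref{eq:invert} at $y=0$ gives $\tr(\Xi-W)^p=0$. Expanding the power and applying H\"older's inequality, we get
\[
\|\Xi\|_p^p=\tr\Xi^p\le(\|\Xi\|_p+\|W\|_p)^p-\|\Xi\|_p^p .
\]
Hence $\|\Xi\|_p\le\|W\|_p/(2^{1/p}-1)$. It follows that $\|M_n(d)\|_p$ and $\|M_n(d')\|_p$ are at most $C_{K,p}N^{1/p}$.

The difference $M_n(d)-M_n(d')$ is diagonal, with Hilbert--Schmidt norm at most $\sqrt{2K\delta N}$. For $m\ge2$, telescope the difference of the powers and apply H\"older's inequality with $p=2(m-1)$. For $m=1$, use the Cauchy--Schwarz inequality.
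\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cryst}]
Fix $n$ and put $D(y)=\nabla_aS(a^{(n)},y)$, which lies in $[-K,K]^n$ for $y\in[-K,K]^n$. Let $h\in\R^n$, extended by zeros to $\R^N$. By \eqref{eq:branch},
\[
\E\biggl[\frac{\B_\theta(a^{(n)}+h,y^n)}{\B_\theta(a^{(n)},y^n)}\biggr]=\frac{\B_\theta(a+h,z)}{\B_\theta(a,z)} .
\]
By Theorem~\ref{thm:main} and convexity of $S$, the ratio inside the expectation is at least $e^{\theta\langle h,D(y^n)\rangle}/n!$. By Theorem~\ref{thm:main} and \eqref{eq:dbar}, the right-hand side is at most $N!\,e^{\theta(\langle h,\bar d\rangle+R(h))}$. Thus
\[
\E\,e^{\theta\langle h,\,D(y^n)-\bar d^{(n)}\rangle}\le(N!)^2\,e^{\theta R(h)} .
\]

Given $\delta>0$, choose $\eta\le1/(4K^2)$ so that $C\eta^{1/6}\le\delta/2$, with $C$ from Lemma~\ref{lem:rem}. Apply Markov's inequality to each of the $2^n$ vectors $h$ with entries $\pm\eta N$. For large $N$ this gives
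\[
\P\Bigl(\sum_{j\le n}|D_j(y^n)-\bar d_j|\ge\delta N\Bigr)\le2^N(N!)^2\,e^{-\theta\eta\delta N^2/2}.
\]
Since $N2^N\le N!$ for $N\ge6$, the union of these events over $n$ has probability at most $(N!)^3e^{-\theta\eta\delta N^2/2}$.

Outside this union, combine \eqref{eq:invert} for $y^n$, Theorem~\ref{thm:lattice} for $\bar y^n$, and Lemma~\ref{lem:stable}. For all $n$ and $m$ they give
\begin{equation}\label{eq:moments}
\Bigl|\sum_i(y^n_i)^m-\sum_i(\bar y^n_i)^m\Bigr|\le C_{K,m}\sqrt\delta\,N .
\end{equation}
Both levels are ordered, so $\sum_i|y^n_i-\bar y^n_i|$ is the supremum of $\sum_i(f(y^n_i)-f(\bar y^n_i))$ over $1$-Lipschitz functions $f$ on $[-K,K]$ with $f(0)=0$. These functions form a compact family. Each of them is therefore within $\varepsilon/4$ of a member of a finite set of polynomials that depends only on $K$ and $\varepsilon$. If $\delta$ is small in terms of $K$ and $\varepsilon$, then \eqref{eq:moments} makes the supremum smaller than $\varepsilon N$ for every $n$. This proves the theorem with $c=\eta\delta/2$.
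\end{proof}

\end{document}
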